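\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage{microtype}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Area}{\operatorname{Area}}

\begin{document}

\title[An isodiametric inequality via lunes]{A simple proof of an isodiametric inequality for convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Stehl\'{\i}k recently showed that the area $A$ and intrinsic diameter $D$ of a closed convex surface obey $A/D^2\leq2\pi/3$. We give a short proof that needs only textbook comparison geometry: cut the surface along shortest paths between two diametral points, and compare each piece with a pair of plane trapezoids. The same proof lowers the constant from $2\pi/3\approx2.094$ to $2.056$.
\end{abstract}

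\maketitle

\section{Introduction}

By a \emph{closed convex surface} we mean either the boundary of a three-dimensional convex body or, in the degenerate case, the double of a plane convex body. Distances are measured along the surface. Write $A$ for the area and $D$ for the diameter. An open conjecture of Alexandrov~\cite{Alexandrov} asserts that the doubled disc maximises $A/D^2$, that is,
\[
  \frac{A}{D^2}\leq\frac{\pi}{2}.
\]
Freitas and Krej\v{c}i\v{r}\'{\i}k~\cite{FK} prove this for ellipsoids and review other special cases.

For general surfaces, volume comparison gives the constant $\pi$. After work of Sakai~\cite{Sakai} and Shioya~\cite{Shioya93}, the best constants were $8/\pi$, due to Calabi and Cao~\cite{CalabiCao}, and then $2.486$, due to Shioya~\cite{Shioya}. Stehl\'{\i}k~\cite{Stehlik} recently refined Shioya's method to obtain the following two theorems.

\begin{theorem}[Stehl\'{\i}k]\label{thm:main}
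  If a closed convex surface has area $A$ and intrinsic diameter $D$, then $A/D^2\leq2\pi/3$.
\end{theorem}

\begin{theorem}[Stehl\'{\i}k]\label{thm:smooth}
  If a smooth Riemannian two-sphere $M$ of Gaussian curvature $K\geq0$ has area $A$ and diameter $D$, then $A/D^2<2\pi/3$.
\end{theorem}

We prove both by a different and more elementary argument. Shortest paths between two diametral points cut $M$ into lunes whose angles are at most $\pi$. If one lune contains a large ball, the rest of $M$ lies close to the boundary of that lune, and this bounds $A$. If none does, each lune has less area than two plane sectors of radius $D/\sqrt3$ with the same angles, and these sectors assemble into two full discs.

The decomposition is a known device for finding short closed geodesics; see Croke~\cite{Croke} and Adelstein and Vargas Pallete~\cite{AVP}. Bounding area through the normal exponential map is also classical, as in Heintze and Karcher~\cite{HK}. We have not consulted \cite{Sakai,Shioya93} and claim no novelty for the estimates on a single lune. Our point is that they suffice for the theorems above.

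Section~\ref{sec:proof} contains the proofs, and Section~\ref{sec:relation} compares them with those of~\cite{Stehlik}. Section~\ref{sec:smaller} obtains the constant $2.056$ by adjusting two numbers.

\section{The proof}\label{sec:proof}

Let $M$ be as in Theorem~\ref{thm:smooth}, scaled so that $D=1$, and let $d$ be its distance. A \emph{segment} is a minimising geodesic parametrised by arclength. We use three standard facts; the first two are in \cite[Chapters~6 and~2]{CE}.

\begin{itemize}
  \item[(B)] \emph{Berger's lemma.} If $d(p,q)$ equals the diameter, then every nonzero vector at $p$ makes an angle at most $\pi/2$ with some segment from $p$ to $q$.
  \item[(T)] \emph{Toponogov's theorem.} If two segments of lengths $a$ and $b$ leave a point at an angle at most $\theta\leq\pi$, then their other ends $x,y$ satisfy $d(x,y)^2\leq a^2+b^2-2ab\cos\theta$.
  \item[(J)] \emph{Jacobian comparison.} Let $\gamma$ be a segment with unit normal field $\nu$. The map $(s,t)\mapsto\exp_{\gamma(s)}(t\nu(s))$ does not increase area on the set of $(s,t)$ for which $\gamma(s)$ is an interior point of $\gamma$ and the image point has distance $t$ from $\gamma$. Likewise, $\exp_p$ does not increase area on the set of $v$ with $d(p,\exp_pv)=|v|$.
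\end{itemize}

To recall the reason for (J): the Jacobian of the first map solves $J_{tt}=-KJ$, with $J=1$ and $J_t=0$ at $t=0$. A geodesic does not minimise beyond a focal point, so $J$ is nonnegative, hence concave in $t$, hence at most $1$. The same argument in polar coordinates gives $0\leq J\leq t$ for $\exp_p$.

Fix $p,q\in M$ with $d(p,q)=1$. Two distinct segments from $p$ to $q$ meet only at their ends, so they form a simple closed curve. We call each component of its complement a \emph{lune}, and the two segments its \emph{sides}. The \emph{inradius} of a lune is the largest distance from one of its points to its boundary.

\begin{lemma}\label{lem:lune}
  Let $\Lambda$ be a lune with inradius $r$ and angles $2\alpha,2\beta\leq\pi$ at $p,q$. Put $k=\cot\alpha+\cot\beta$. Then $kr\leq1$, and
  \begin{align}
    \Area(\Lambda)&\leq2r-kr^2,\label{eq:in}\\
    \Area(M\setminus\Lambda)&\leq2(1-r)+(\pi-\alpha-\beta)(1-r)^2.\label{eq:out}
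  \end{align}
\end{lemma}

\begin{proof}
  Given $x\notin\partial\Lambda$, choose a shortest path from $\partial\Lambda$ to $x$. Let $t$ be its length and $\gamma(s)$ its foot, where $\gamma$ is a side and $0\leq s\leq1$. Apart from its foot, the path lies in the lune containing $x$. By first variation, it is perpendicular to $\gamma$ if $0<s<1$, and it makes an angle at least $\pi/2$ with both sides if its foot is $p$ or $q$.

  Suppose that $x\in\Lambda$, and let $\ell=d(p,x)\leq1$. Since segments do not branch, a segment from $p$ to $x$ meets $\partial\Lambda$ only at $p$. It therefore starts into $\Lambda$, at an angle at most $\alpha$ with one of the sides. Applying (T) to this segment and the initial piece of that side of length $\ell\cos\alpha$, we get
  \[
    t\leq\ell\sin\alpha.
  \]
  We also have $\ell^2\leq s^2+t^2$. This is (T) at the foot if $0<s<1$, and is trivial if $s=0$ or $s=1$. Eliminating $\ell$ gives $t\cot\alpha\leq s$. Together with the same argument at $q$, this places $(s,t)$ in the set
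  \[
    0<t\leq r,\qquad t\cot\alpha\leq s\leq1-t\cot\beta.
  \]
  A point with $t=r$ shows that $kr\leq1$, so this set is a trapezoid of area $r-kr^2/2$. By (J), the points of $\Lambda$ with foot interior to a given side occupy at most this area. A point of $\Lambda$ can have foot $p$ or $q$ only if the angle there is $\pi$ and the point lies on the bisecting geodesic, so such points form a null set. Adding over the two sides gives \eqref{eq:in}.

  Now suppose that $x\notin\overline\Lambda$, and take $z\in\Lambda$ at distance $r$ from $\partial\Lambda$. A segment from $x$ to $z$ meets $\partial\Lambda$, so $t+r\leq d(x,z)\leq1$. Thus the points outside $\overline\Lambda$ come, under the maps in (J), from two $1\times(1-r)$ rectangles, one for each side, and from two sectors of radius $1-r$ and angles $\pi-2\alpha$ and $\pi-2\beta$, at $p$ and $q$. Adding these four areas gives \eqref{eq:out}.
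\end{proof}

The second lemma compares a trapezoid with a sector in the plane.

\begin{lemma}\label{lem:sector}
  If $0<r\leq0.48$ and $0<\alpha\leq\pi/2$, then $r-r^2\cot\alpha<\alpha/3$.
\end{lemma}

\begin{proof}
  Put $R=1/\sqrt3$ and $r_0=0.48$. Then
  \begin{equation}\label{eq:mean}
    \int_0^{r_0}\sqrt{R^2-t^2}\,dt
    =\frac{r_0}{2}\sqrt{R^2-r_0^2}+\frac{R^2}{2}\arcsin\frac{r_0}{R}
    >\frac{r_0}{2},
  \end{equation}
  since the middle expression exceeds $0.24\cdot0.32+0.98/6>0.24$. The integrand is decreasing, so its mean over $[0,r]$ also exceeds $1/2$. Hence
  \[
    \frac{r-r^2\cot\alpha}{2}<\int_0^r\Bigl(\sqrt{R^2-t^2}-t\cot\alpha\Bigr)\,dt\leq\frac{R^2\alpha}{2}.
  \]
  The last inequality holds because the integrand, where positive, is the width at height $t$ of the sector of radius $R$ between the polar angles $0$ and $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
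  The initial vectors of the segments from $p$ to $q$ form a compact set, whose convex hull contains $0$ by (B). By Carath\'eodory's theorem, $0$ is a convex combination of two or three of them, and these divide $T_pM$ into angles of at most $\pi$. Select the corresponding segments, and do the same at $q$. Together, the selected segments cut $M$ into at most six lunes $\Lambda_i$, whose angles $2\alpha_i$ at $p$ and $2\beta_i$ at $q$ are all at most $\pi$. Moreover $\sum\alpha_i=\sum\beta_i=\pi$.

  If every $\Lambda_i$ has inradius at most $0.48$, then \eqref{eq:in} and Lemma~\ref{lem:sector} give
  \[
    A=\sum_i\Area(\Lambda_i)<\sum_i\frac{\alpha_i+\beta_i}{3}=\frac{2\pi}{3}.
  \]

  Otherwise, apply Lemma~\ref{lem:lune} to some $\Lambda_i$ of inradius $r>0.48$. Since $\pi/2-\theta\leq\cot\theta$ on $(0,\pi/2]$, we have $0\leq\pi-\alpha-\beta\leq k\leq1/r$. Adding \eqref{eq:in} and \eqref{eq:out} yields
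  \[
    A\leq2+k\bigl((1-r)^2-r^2\bigr)=2+k(1-2r)\leq2+\frac{0.04}{0.48}=\frac{25}{12}<\frac{2\pi}{3}.\qedhere
  \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We treat the double of a plane convex body as in~\cite{Stehlik}. The plane body has Euclidean diameter at most $D$, and so area at most $\pi D^2/4$ by the plane isodiametric inequality. Thus $A\leq\pi D^2/2$.

  If $C_1\subset C_2$ are three-dimensional convex bodies, the nearest-point projection to $C_1$ is $1$-Lipschitz~\cite[Section~1.2]{Schneider}. It maps $\partial C_2$ onto $\partial C_1$, because every outer normal ray of $C_1$ meets $\partial C_2$. Hence both the area and the intrinsic diameter of the boundary are monotone under inclusion.

  Now let the surface be $\partial C$, with the origin interior to $C$, and let $0<\lambda<1$. Convex bodies with smooth boundary are dense in the Hausdorff metric~\cite[Section~3.4]{Schneider}, so there is one, $C'$, with $\lambda C\subset C'\subset C$. The smooth sphere $\partial C'$ has $K\geq0$, area at least $\lambda^2A$ and diameter at most $D$. Theorem~\ref{thm:smooth} gives $\lambda^2A<2\pi D^2/3$, and we let $\lambda\to1$.
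\end{proof}

\section{Relation with Stehl\'{\i}k's proof}\label{sec:relation}

The proof in~\cite{Stehlik}, the only earlier one we know of, shares its starting point with~\cite{Shioya}. This is the Fiala--Hartman inequality~\cite{Fiala,Hartman} for the lengths of distance circles, which rests on a delicate analysis of these circles after they reach the cut locus. Stehl\'{\i}k selects a centre by averaging a curvature potential, using the Gauss--Bonnet and Bishop--Gromov theorems. He then accounts for the difference between $D$ and the eccentricity of that centre by Minkowski's inequality and an optimisation. Strictness takes a further argument with the areas of small balls, and the passage to convex surfaces uses Alexandrov's convergence theorem for intrinsic metrics.

None of these steps occurs above. We need no information about the cut locus, since for an upper bound on area it is enough to cover the surface by pieces of plane figures. Curvature enters only through its sign, in (T) and (J). Strictness is automatic, and monotonicity replaces the convergence theorem.

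On the other hand, we use the fact that a simple closed curve separates the sphere. Our argument therefore does not give the additional bound $A/D^2\leq5\pi/6$ for the projective plane, whose proof is sketched in~\cite{Stehlik}.

\section{A smaller constant}\label{sec:smaller}

The numbers in Section~\ref{sec:proof} were chosen to reach $2\pi/3$ with little arithmetic, and they leave some room.

\begin{proposition}
  Theorems~\ref{thm:main} and~\ref{thm:smooth} remain true with $2.056$ in place of $2\pi/3$.
\end{proposition}

\begin{proof}
  The passage to convex surfaces is unchanged, so let $M$ be smooth with $D=1$, and take the same lunes $\Lambda_i$. Put $R=0.572$ and $r_0=0.465$. Inequality \eqref{eq:mean} still holds, and now reads $0.2327\ldots>0.2325$. The proof of Lemma~\ref{lem:sector} then gives $r-r^2\cot\alpha<R^2\alpha$ for $0<r\leq r_0$. So if all the inradii are at most $r_0$, then $A<2\pi R^2<2.056$.

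  Suppose that some lune has inradius $r>r_0$, and put $u=\pi/2-\alpha$ and $v=\pi/2-\beta$. Adding \eqref{eq:in} and \eqref{eq:out}, and using $r_0<r\leq1$, we obtain
  \[
    A\leq2+f(u)+f(v),\qquad f(x)=(1-r_0)^2x-r_0^2\tan x.
  \]
  On $[0,\pi/2)$ we have $\tan x\geq x+x^3/3$, and therefore
  \[
    f(x)\leq(1-2r_0)x-\frac{r_0^2x^3}{3}\leq\frac{2(1-2r_0)^{3/2}}{3r_0}<0.027.
  \]
  In this case $A<2.054$.
\end{proof}

\section*{Use of AI}

This note, including its proofs, was produced by an AI model (Claude, Anthropic).

\end{document}
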